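\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark~}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{example}{\par\medskip\noindent\textbf{Example~}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\ox}{\otimes}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
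\newcommand{\Qss}{Q_{\mathrm{ss}}}
\newcommand{\Pss}{P_{\mathrm{ss}}}
\newcommand{\Nss}{N_{\mathrm{ss}}}
\newcommand{\Mss}{M_{\mathrm{ss}}}
\newcommand{\fss}{f_{\mathrm{ss}}}

\begin{document}

\title{Optimal pretty strong converse for all quantum channels\\ assisted by symmetric side channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morgan and Winter proved a pretty strong converse for degradable channels, and asked whether one holds for the quantum capacity $\Qss$ of a general channel assisted by symmetric side channels. We prove that it does, for every finite-dimensional channel. Above $\Qss$ the fidelity exceeds $1/\sqrt2$ by at most an exponentially small amount, uniformly in the dimension of the side channel. Since $1/\sqrt2$ is attainable at every rate, this threshold is optimal.

We also determine the assisted private capacity at fixed error $\epsilon$ and privacy $\delta$. It equals the vanishing-error capacity $\Pss$ for $\epsilon^2+\delta^2<\frac12$, equals $2\Qss$ for $\frac12<\epsilon^2+\delta^2<1$, and is infinite for $\epsilon^2+\delta^2\ge1$.
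\end{abstract}

\section{Introduction}
The capacity of a memoryless channel is defined through codes whose error vanishes. A converse describes what happens at higher rates. It is \emph{weak} if it only prevents the error from vanishing, and \emph{strong} if it forces the error to $1$. In between lies the \emph{pretty strong} converse, which says that all errors below some fixed threshold lead to the same optimal rate. Morgan and Winter~\cite{MW} introduced this notion. They established it for the quantum capacity of degradable channels, with threshold $1/\sqrt2$ in purified distance, and proved an analogue for the private capacity.

For unassisted codes the strong converse is now known. After the case of generalized dephasing channels~\cite{TWW}, Kondra \emph{et al.}~\cite{Kondra} settled degradable and anti-degradable channels, and Cheng and Tomamichel~\cite{CT} and Beigi and Tomamichel~\cite{BT} settled all finite-dimensional channels. The private capacity is treated in~\cite{WildeP,BT,CHT}. There are also results for the pure-loss channel~\cite{WildeLoss} and second-order expansions for the erasure channel~\cite{WildeErasure}.

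These works do not answer a further question raised in the conclusion of~\cite{MW}. Suppose that the sender may use symmetric side channels of any size for free. The resulting capacity $\Qss$, due to Smith, Smolin and Winter~\cite{SSW}, is additive for every channel. It agrees with the quantum capacity on degradable channels, but in general it can be strictly larger~\cite{SY}. A strong converse for $\Qss$ is false. Does a pretty strong converse hold?

We show that it does, for all channels, and that the threshold is exactly $1/\sqrt2$. Our theorem contains the main theorem of~\cite{MW}. It removes the degradability assumption, admits a larger class of codes, and reduces the remainder from $O(\sqrt{n\log n})$ to $O(\sqrt n)$, with an explicit constant.

Section~\ref{sec:def} defines codes and capacities, and Section~\ref{sec:conv} explains which converses one can hope for. Section~\ref{sec:sym} recalls the additivity argument of~\cite{SSW} in the form that our proof follows. The main result, Theorem~\ref{thm:Q}, is proved in Section~\ref{sec:main}, with the proofs of the auxiliary statements deferred to the appendix. Section~\ref{sec:P} treats the private capacity (Theorem~\ref{thm:P} and Corollary~\ref{cor:P}). Section~\ref{sec:small} shows that the same estimate gives a full strong converse when the side channels are small, and Section~\ref{sec:concl} lists open problems.

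\section{Capacities with symmetric side channels}
\label{sec:def}
All Hilbert spaces are finite dimensional, and all logarithms are natural. Inner products are linear in the second argument. For a vector $u$, normalized or not, $u_X$ is the marginal of $\proj{u}$ on $X$. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and the fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.

Throughout, $\cN$ is a channel with Stinespring isometry $V:A\to B\ox E$, where $|A|\ge2$, and
\[
  \Pi:=VV^\dagger .
\]
A channel from $C$ to $G$ is \emph{symmetric} if it has a Stinespring isometry into the symmetric subspace of $G\ox G'$, with $G'\simeq G$. It is \emph{anti-degradable} if it is the composition of its complementary channel with some further channel, the anti-degrading map. Symmetric channels are anti-degradable, and both classes are closed under tensor products. Our converses allow any anti-degradable side channel, while our constructions use only symmetric ones. All results therefore hold for either class.

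An \emph{assisted entanglement-generating code} of length $n$ and size $M$ consists of an anti-degradable channel $\cA$ from $C$ to $G$, a state $\rho$ on $RA^nC$, and a decoding channel $\cD$ from $B^nG$ to $\widehat R$, where $|R|=|\widehat R|=M$. The dimensions $|C|$ and $|G|$ are unrestricted. With $\Phi$ the maximally entangled vector on $R\widehat R$, the squared fidelity of the code is
\[
  f=\bra{\Phi}\bigl(\mathrm{id}_R\ox\cD\circ(\cN^{\ox n}\ox\cA)\bigr)(\rho)\ket{\Phi},
\]
and its error is the purified distance $\sqrt{1-f}$. Let $\fss(n,M)$ be the supremum of $f$, and let $\Nss(n,\epsilon)$ be the supremum of the sizes of codes with error at most $\epsilon$. A code for transmitting quantum states gives an entanglement-generating code with no larger error, so our converses cover such codes too.

An \emph{assisted private code} consists of an anti-degradable $\cA$, states $\rho_1,\dots,\rho_M$ on $A^nC$, and a POVM $(D_k)$ on $B^nG$. Let $p_k$ be the probability that message $k$ is decoded correctly. Let $\omega_k$ be the corresponding state of the eavesdropper, who holds $E^n$ and the environment of $\cA$. Following~\cite{MW}, the code has error $\epsilon$ and privacy $\delta$ if
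\begin{equation}\label{eq:private-def}
  \frac1M\sum_k\sqrt{p_k}\ge\sqrt{1-\epsilon^2},\qquad
  \max_\sigma\frac1M\sum_kF(\omega_k,\sigma)\ge\sqrt{1-\delta^2}.
\end{equation}
The supremum of such $M$ is denoted $\Mss(n,\epsilon,\delta)$.

For a channel with output $B$ and environment $E$, let $Q^{(1)}$ be the maximum of $S(B)-S(E)$ over input states. Let $P^{(1)}$ be the supremum of $I(K;B)-I(K;E)$ over input ensembles with classical label $K$. Define
\[
  \Qss:=\sup_{\cS\text{ symmetric}}Q^{(1)}(\cN\ox\cS),\qquad
  \Pss:=\sup_{\cS\text{ symmetric}}P^{(1)}(\cN\ox\cS).
\]
These finite, non-negative numbers are the assisted capacities at vanishing error, and both equal $Q^{(1)}(\cN)$ if $\cN$ is degradable~\cite{SSW,Smith}.

For achievability we use two standard coding theorems.
\begin{itemize}
\item[(Q)] Over any channel, every rate below $Q^{(1)}$ is achieved by quantum codes with error tending to $0$~\cite{Lloyd,Shor,Devetak}.
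\item[(P)] Consider a finite ensemble with label $U$, and two channels acting on its states, with outputs $X$ and $Y$. If $0<r<I(U;X)-I(U;Y)$, there are $\lceil e^{nr}\rceil$ signal states, each a mixture of $n$-fold products of ensemble states, with the following properties. Each message is decoded from $X^n$ with probability $1-o(1)$, and the states on $Y^n$ are within trace distance $o(1)$ of one common state, uniformly in the message~\cite{Devetak,CWY}.
\end{itemize}

\section{Weak, strong and pretty strong converse}
\label{sec:conv}
Weak converses for $\Qss$ and $\Pss$ were proved in~\cite{SSW,Smith}. Two examples, neither of which uses $\cN$, limit how far they can be strengthened.

\begin{example}\emph{(Erasure side channel~\cite{MW}).}
The erasure channel with erasure probability $\frac12$ is symmetric in every dimension. Sending half of $\Phi$ through a single such channel gives $f\ge\frac12$. Hence
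\begin{equation}\label{eq:half}
  \fss(n,M)\ge\tfrac12\quad\text{for all }M,\qquad
  \Nss(n,\epsilon)=\infty\quad\text{for }\epsilon\ge\tfrac1{\sqrt2}.
\end{equation}
\end{example}

\begin{example}\emph{(Public side channel).}
The isometry $\ket j\mapsto\ket j\ket j$ defines a symmetric channel. Encode message $k$ as
\begin{equation}\label{eq:tau}
  \tau_k=t\proj k+(1-t)\proj{*},
\end{equation}
where $*$ is an extra symbol. Then $p_k\ge t$ and $F(\omega_k,\proj*)=\sqrt{1-t}$. The choice $t=1-\epsilon^2$ shows that $\Mss(n,\epsilon,\delta)=\infty$ whenever $\epsilon^2+\delta^2\ge1$.
\end{example}

For an anti-degradable channel used on its own, converses that do not depend on the dimension follow from no-cloning arguments; see~\cite{MW,KDWW,KH}. The difficulty is to combine a side channel of unbounded dimension with $n$ uses of an arbitrary channel.

\begin{remark}
One can apply the theorems of~\cite{CT,BT} to $\cN\ox\cS$ for a fixed $\cS$. This covers the side channel $\cS^{\ox n}$, with an exponent that depends on the dimensions of $\cS$. By Eq.~\eqref{eq:half}, no bound that sends the fidelity to $0$ can be uniform over side channels.
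\end{remark}

\section{Symmetric channels and additivity}
\label{sec:sym}
For any two spaces $G$ and $G'$, the \emph{random swap} is the symmetric channel with isometry
\[
  G\ox G'\ni\ket g\ket{g'}\longmapsto\frac{\ket g\ket{g'}+\ket{g'}\ket g}{\sqrt2}\in(G\oplus G')^{\ox2}.
\]
It hands one of the two systems to the receiver and the other to the environment. The following consequence is the basis of the additivity proofs in~\cite{SSW,Smith}.

\begin{lemma}\label{lem:swap}
Every state $\rho$ on $BEGG'$ supported on the range of $\Pi$ satisfies
\[
  [S(BG)-S(EG')]-[S(EG)-S(BG')]\le2\Qss .
\]
Every ensemble of such states, with label $K$, satisfies
\[
  [I(K;BG)-I(K;EG')]-[I(K;EG)-I(K;BG')]\le2\Pss .
\]
\end{lemma}
\begin{IEEEproof}
Feed $V^\dagger\rho V$ into the product of $\cN$ and the random swap. The output is $\frac12\rho_{BG}\oplus\frac12\rho_{BG'}$, and the environment is $\frac12\rho_{EG}\oplus\frac12\rho_{EG'}$. Their entropy difference is half of the first left-hand side. The same computation for an ensemble gives the second claim.
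\end{IEEEproof}

\medskip
For $n$ channel uses, we exchange outputs and environments one at a time. For $0\le i\le n$ put
\begin{equation}\label{eq:cuts}
  X_i:=B_1\cdots B_i\,E_{i+1}\cdots E_n\,G,\qquad
  Y_i:=E_1\cdots E_i\,B_{i+1}\cdots B_n\,G',
\end{equation}
and let $\Pi_i$ be $\Pi$ acting on $B_iE_i$. We treat two cases in parallel:
\begin{align*}
  \text{quantum case:}&\quad J_i=S(X_i)-S(Y_i), & c&=\Qss;\\
  \text{private case:}&\quad J_i=I(K;X_i)-I(K;Y_i), & c&=\Pss.
\end{align*}
Absorbing the other $n-1$ channel uses into $G$ and $G'$, Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:step}
  J_i-J_{i-1}\le2c\qquad\text{on the range of }\Pi_i .
\end{equation}
Summing over $i$ yields $J_n-J_0\le2nc$. In the quantum case, for a pure state on $RB^nE^nGG'$, this reads
\[
  -S(R|B^nG)-S(R|B^nG')\le2n\Qss,
\]
which leads to the weak converse. We shall replace each $J_i$ by a norm, and Eq.~\eqref{eq:step} by a bound on $\Pi_i$ as a map between consecutive norms.

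\section{Pretty strong converse}
\label{sec:main}
Put $\mu:=15\ln(|A||B||E|)$. For $\Delta>0$ and $0<\lambda\le1$ define
\[
  \theta_n(\Delta):=\exp\Bigl(-\min\Bigl\{\frac{\Delta^2}{\mu^2n},\frac\Delta2\Bigr\}\Bigr),\qquad
  b_n(\lambda):=\mu\sqrt{n\ln\frac1\lambda}+2\ln\frac1\lambda,
\]
and let $\theta_n(\Delta):=1$ for $\Delta\le0$. Directly from these definitions,
\begin{equation}\label{eq:invert}
  \theta_n(\Delta)\ge\lambda\quad\Longrightarrow\quad\Delta\le b_n(\lambda).
\end{equation}

\begin{theorem}\label{thm:Q}
For every channel $\cN$ and all integers $n,M\ge1$,
\[
  \fss(n,M)\le\frac12+\frac12\,\theta_n(\ln M-n\Qss).
\]
In particular, for every error $\epsilon<\frac1{\sqrt2}$,
\[
  \ln\Nss(n,\epsilon)\le n\Qss+b_n(1-2\epsilon^2)=n\Qss+O(\sqrt n).
\]
\end{theorem}

For degradable $\cN$ and a trivial side channel, this gives~\cite[Thm.~2]{MW} with a remainder of smaller order. Combining the theorem with Eq.~\eqref{eq:half}, and with (Q) applied to $\cN\ox\cS$, we obtain the exact asymptotics.

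\begin{corollary}
For every channel $\cN$,
\[
  \lim_{n\to\infty}\fss\bigl(n,\lceil e^{nr}\rceil\bigr)=
  \begin{cases}1&0\le r<\Qss,\\ \frac12&r>\Qss,\end{cases}
  \qquad
  \lim_{n\to\infty}\frac1n\ln\Nss(n,\epsilon)=
  \begin{cases}\Qss&0<\epsilon<\frac1{\sqrt2},\\ \infty&\epsilon\ge\frac1{\sqrt2}.\end{cases}
\]
\end{corollary}

We now set up the tools for the proof, in both the quantum and the private case. A \emph{cut} $X|Y$ of a Hilbert space is a factorization $\cH=Z\ox X\ox Y$. The spectator $Z$ is the same for all cuts that we compare. In the private case $Z=K\ox L$, where $K$ has a fixed basis, and we write $u=\sum_k\ket k\ox u_k$ with $u_k\in LXY$. Powers of positive operators are taken on their supports.

\begin{definition}[Tilts and norms]\label{def:tilt}
The \emph{tilt} of a unit vector $u$ along $X|Y$ is the entire function
\begin{align*}
  u(z)&:=(u_X^{-z}\ox u_Y^{z})\,u &&\text{(quantum case)},\\
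  u(z)&:=\sum_k\ket k\ox\bigl(u_X^{-z}u_{k,X}^{z}\ox u_Y^{z}u_{k,Y}^{-z}\bigr)u_k &&\text{(private case)}.
\end{align*}
For $0<s<\frac12$ and $\psi\in\cH$, let
\[
  \|\psi\|_{s,X|Y}:=\sup_{\|v\|=1}|\ip{v(s)}{\psi}| .
\]
\end{definition}

We have $u(0)=u$ and $\|u(it)\|=1$ for real $t$. Exchanging $X$ and $Y$ replaces $z$ by $-z$. Let $\Omega u$ denote the derivative of $u(z)$ at $0$; the map $\Omega$ is not linear. Differentiation gives
\[
  J(u):=\ip{u}{\Omega u}=
  \begin{cases}S(X)-S(Y)&\text{(quantum case)},\\ I(K;X)-I(K;Y)&\text{(private case, $K$ measured)}.\end{cases}
\]

Tilted states of these two kinds are used in~\cite{CT} and~\cite{CHT}, respectively, where they arise from optimizers of R\'enyi quantities. Our quantum-case norm is a form of the sandwiched conditional R\'enyi entropy of order $1/(1-2s)$~\cite{MDSFT}, which has been studied by complex interpolation in~\cite{Beigi,Dupuis}. We need none of the results of these papers, and work directly from Definition~\ref{def:tilt}.

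Given two cuts $X|Y$ and $X'|Y'$, and an operator $T$ that acts trivially on $Z$, let
\[
  \|T\|_\pi:=\inf\Bigl\{\sum_j\|a_j\|\|b_j\|\ :\ T=\one_Z\ox\sum_ja_j\ox b_j,\quad a_j:X\to X',\ b_j:Y\to Y'\Bigr\}.
\]
This is a projective tensor norm. Its use for Stinespring projectors follows~\cite{BT}, where the cut is fixed. The next proposition is the central estimate. It turns an inequality for von Neumann entropies into a norm bound, and no dimension enters it.

\begin{proposition}\label{prop:step}
Let $X|Y$ and $X'|Y'$ be two cuts, with functionals $J$ and $J'$. Let $T$ be an orthogonal projector acting trivially on $Z$, with $\|T\|_\pi\le e^\Lambda$ for some $\Lambda\ge1$. Suppose that $\Gamma\ge0$ and that $J'(w)-J(w)\le\Gamma$ for all unit vectors $w$ in the range of $T$. Then for $0<s<\frac12$ and all $\psi$,
\[
  \|T\psi\|_{s,X'|Y'}\le\exp\bigl(s\Gamma+225\Lambda^2s^2\bigr)\,\|\psi\|_{s,X|Y}.
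\]
\end{proposition}

Codes enter through vectors that describe a perfectly successful outcome.

\begin{definition}[Ideal vectors]
A vector $\gamma$ with $\|\gamma\|\le1$ is \emph{$m$-ideal for $X$ against $Y$} if there is a state $\sigma$ on $Y$ with the following property.
\begin{itemize}
\item Quantum case: $\gamma_{ZY}\le e^{-m}\,\one_Z\ox\sigma$.
\item Private case: $\gamma_k=\sqrt{D_k}\,\tilde\gamma_k$ for a POVM $(D_k)$ on $X$ and vectors $\tilde\gamma_k$ with $\tilde\gamma_{k,Y}\le e^{-m}\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ideal}
If $\gamma$ is $m$-ideal for $X$ against $Y$, then for $0<s<\frac12$ and all $\psi$,
\[
  \|\gamma\|_{s,Y|X}\le e^{-sm},\qquad|\ip\gamma\psi|\le e^{-sm}\|\psi\|_{s,X|Y}.
\]
\end{lemma}

Proposition~\ref{prop:step} and Lemma~\ref{lem:ideal} are proved in the appendix. Together they give a no-cloning statement for two decoders that share the channel output.

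\begin{proposition}\label{prop:overlap}
In $ZB^nE^nGG'$, let $\gamma$ be $m$-ideal for $B^nG$ against $E^nG'$, and let $\gamma'$ be $m'$-ideal for $B^nG'$ against $E^nG$. Put $\Delta=\frac12(m+m')-nc$, where $c=\Qss$ in the quantum case and $c=\Pss$ in the private case. Then
\begin{equation}\label{eq:overlap}
  |\ip{\gamma}{\Pi^{\ox n}\gamma'}|\le\theta_n(\Delta).
\end{equation}
Consequently, every unit vector $\psi$ in the range of $\Pi^{\ox n}$ satisfies
\begin{equation}\label{eq:monogamy}
  |\ip\gamma\psi|^2+|\ip{\gamma'}\psi|^2\le1+\theta_n(\Delta).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Use the cuts~\eqref{eq:cuts}, and expand $\Pi_i$ in the matrix units $\ket b\!\bra{b'}\ox\ket e\!\bra{e'}$ of $B_iE_i$. From the cut $X_{i-1}|Y_{i-1}$ to the cut $X_i|Y_i$, such a unit is the tensor product of the contractions
\[
  \ket b\!\bra{e'}\ox\one:X_{i-1}\to X_i,\qquad\ket e\!\bra{b'}\ox\one:Y_{i-1}\to Y_i .
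\]
So $\|\Pi_i\|_\pi$ is at most the sum of the absolute values of the entries of $\Pi$. By Cauchy--Schwarz,
\begin{equation}\label{eq:pi}
  \|\Pi_i\|_\pi\le|B||E|\,\|\Pi\|_2=|B||E|\sqrt{|A|}.
\end{equation}
Proposition~\ref{prop:step} thus applies with $\Lambda=\ln(|A||B||E|)\ge\ln4$ and, by Eq.~\eqref{eq:step}, with $\Gamma=2c$. Apply it for $i=1,\dots,n$, and use Lemma~\ref{lem:ideal} at both ends:
\begin{equation}\label{eq:chain}
\begin{split}
  |\ip\gamma{\Pi_n\cdots\Pi_1\gamma'}|
   &\le e^{-sm}\,\|\Pi_n\cdots\Pi_1\gamma'\|_{s,X_n|Y_n}\\
   &\le e^{-sm}\,e^{n(2sc+\mu^2s^2)}\,\|\gamma'\|_{s,X_0|Y_0}
   \ \le\ e^{-2s\Delta+n\mu^2s^2}.
\end{split}
\end{equation}
If $0<\Delta<n\mu^2/2$, choose $s=\Delta/(n\mu^2)$. If $\Delta\ge n\mu^2/2$, let $s\uparrow\frac12$, which gives an exponent of at most $-\Delta/2$. For $\Delta\le0$ the bound~\eqref{eq:overlap} is trivial.

The left-hand side of Eq.~\eqref{eq:monogamy} is at most the largest eigenvalue of the Gram matrix of $\Pi^{\ox n}\gamma$ and $\Pi^{\ox n}\gamma'$. The diagonal entries of this matrix are at most $1$, and its off-diagonal entries are bounded by Eq.~\eqref{eq:overlap}.
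\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:Q}]
Consider a code of size $M$ with squared fidelity $f>0$. Purify its input, and apply the Stinespring isometries of $\cN^{\ox n}$ and $\cA$. Let $G'$ consist of the environment of $\cA$ and the purifying system. We obtain a unit vector $\psi\in RB^nE^nGG'$ in the range of $\Pi^{\ox n}$. We work in the quantum case, with $Z=R$.

Let $W:B^nG\to\widehat RO$ be a Stinespring isometry of $\cD$. Then $(\bra\Phi\ox\one)W\psi=\sqrt f\,\chi$ for a unit vector $\chi\in OE^nG'$. Put $\gamma:=W^\dagger(\Phi\ox\chi)$, so that $\|\gamma\|\le1$ and $\ip\gamma\psi=\sqrt f$. Since $W^\dagger$ is a contraction that does not act on $RE^nG'$,
\[
  \gamma_{RE^nG'}\le\frac{\one_R}M\ox\chi_{E^nG'} .
\]
Thus $\gamma$ is $(\ln M)$-ideal for $B^nG$ against $E^nG'$.

A second decoder acts on $B^nG'$. It discards the purifying system, applies the anti-degrading map, and then applies $\cD$. Its squared fidelity is also $f$. The same construction gives a vector $\gamma'$ that is $(\ln M)$-ideal for $B^nG'$ against $E^nG$, with $\ip{\gamma'}\psi=\sqrt f$. Eq.~\eqref{eq:monogamy} now reads
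\[
  2f\le1+\theta_n(\ln M-n\Qss).
\]
This is the first claim. The second follows from $f\ge1-\epsilon^2$ and Eq.~\eqref{eq:invert}.
\end{IEEEproof}

\begin{remark}
Anti-degradability served only to supply the second decoder. For any input state on $RA^nGG'$ with $|R|=M$, and any decoders on $B^nG$ and $B^nG'$, the proof shows that the two squared fidelities add up to at most $1+\theta_n(\ln M-n\Qss)$.
\end{remark}

\section{Pretty strong converse for the private capacity}
\label{sec:P}
For private codes the result depends on error and privacy only through
\[
  \kappa:=\epsilon^2+\delta^2 .
\]

\begin{theorem}\label{thm:P}
For every channel $\cN$ and every $n$,
\begin{align}
  \ln\Mss(n,\epsilon,\delta)&\le n\Pss+b_n(1-2\kappa)+\ln16 &&\text{if }\kappa<\tfrac12,\label{eq:P1}\\
  \ln\Mss(n,\epsilon,\delta)&\le2n\Qss+2b_n(1-\kappa) &&\text{if }\kappa<1.\label{eq:P2}
\end{align}
\end{theorem}

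\begin{corollary}\label{cor:P}
For every channel $\cN$ and $0<\epsilon,\delta<1$,
\[
  \lim_{n\to\infty}\frac1n\ln\Mss(n,\epsilon,\delta)=
  \begin{cases}\Pss&\kappa<\frac12,\\ 2\Qss&\frac12<\kappa<1,\\ \infty&\kappa\ge1.\end{cases}
\]
\end{corollary}

For a degradable channel the three values are $Q^{(1)}(\cN)$, $2Q^{(1)}(\cN)$ and $\infty$, so the constant $\frac12$ in Eq.~\eqref{eq:P1} is optimal. The region $\kappa<\frac12$ contains the region $\epsilon+2\delta<\frac1{\sqrt2}$ of~\cite[Thm.~14]{MW}.

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:P}]
Take a code with $M$ messages and purify its signal states. Apply the Stinespring isometries of $\cN^{\ox n}$, of $\cA$, and of the anti-degrading map, whose output we call $G'\simeq G$. Collect all remaining systems in $L$, enlarged so that $|L|\ge|E^nG|$. The uniform superposition over messages is a vector
\[
  \psi=\sum_k\ket k\ox\psi_k\in KLB^nE^nGG',\qquad\|\psi_k\|^2=\frac1M,
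\]
in the range of $\Pi^{\ox n}$. The marginals of $\psi_k$ on $B^nE^nG$ and on $B^nE^nG'$ coincide.

Let $X|Y$ be either of the cuts $B^nG|E^nG'$ and $B^nG'|E^nG$. Put $D=\sum_k\proj k\ox D_k$, with $D_k$ acting on $X$. By Eq.~\eqref{eq:private-def} and convexity of the square,
\begin{equation}\label{eq:p}
  p:=\ip\psi{D\psi}=\frac1M\sum_kp_k\ge1-\epsilon^2 .
\end{equation}
By monotonicity of the fidelity, some state $\sigma$ on $Y$ satisfies $\frac1M\sum_kF(M\psi_{k,Y},\sigma)\ge\sqrt{1-\delta^2}$. Applying Uhlmann's theorem for each $k$, we find a unit vector $\zeta=\sum_k\ket k\ox\zeta_k$ with
\begin{equation}\label{eq:zeta}
  \zeta_{k,Y}=\frac\sigma M,\qquad\ip\zeta\psi\ge\sqrt{1-\delta^2}.
\end{equation}

\emph{Proof of Eq.~\eqref{eq:P1}.} Let $q=\ip\zeta{D\zeta}$. Cauchy--Schwarz for the positive operator $\one-D$ gives
\begin{equation}\label{eq:split}
  \sqrt{1-\delta^2}\le|\ip{D\zeta}\psi|+\sqrt{1-q}\;\epsilon .
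\end{equation}
Since $\|D\zeta\|\le\sqrt q$, it follows that
\[
  \sqrt q\ge\sqrt{1-\delta^2}-\epsilon=\frac{1-\kappa}{\sqrt{1-\delta^2}+\epsilon}\ge\frac14 .
\]
Put $\gamma=D\zeta/\sqrt q$, so that $\|\gamma\|\le1$. The vectors $\tilde\gamma_k=\sqrt{D_k}\,\zeta_k/\sqrt q$ satisfy $\tilde\gamma_{k,Y}\le16\sigma/M$. Hence $\gamma$ is $\ln(M/16)$-ideal for $X$ against $Y$ in the private sense.

The right-hand side of Eq.~\eqref{eq:split} equals $\sqrt q\,|\ip\gamma\psi|+\sqrt{1-q}\,\epsilon$, which is at most $\sqrt{|\ip\gamma\psi|^2+\epsilon^2}$. Therefore $|\ip\gamma\psi|^2\ge1-\kappa$. We have such a vector for each of the two cuts, so Eq.~\eqref{eq:monogamy} gives
\[
  2(1-\kappa)\le1+\theta_n\bigl(\ln(M/16)-n\Pss\bigr).
\]
Now apply Eq.~\eqref{eq:invert}.

\emph{Proof of Eq.~\eqref{eq:P2}.} Let $\iota:\ket k^K\mapsto\ket k^K\ket k^{K'}$ and $\Psi=\iota\psi$. We use the \emph{quantum} case of Proposition~\ref{prop:overlap}, with $Z=K$ and with $\widetilde G=G'LK'$ in place of $G'$.

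Take $\zeta$ from Eq.~\eqref{eq:zeta} for $Y=E^nG$, and put $\gamma'=\iota\zeta$. Its marginal on $KE^nG$ is $\one_K\ox\sigma/M$. So $\gamma'$ is $(\ln M)$-ideal for $B^n\widetilde G$ against $E^nG$, and $|\ip{\gamma'}\Psi|^2\ge1-\delta^2$.

Next let $D$ act on $KB^nG$, and put $\gamma=D\Psi/\sqrt p$, so that $|\ip\gamma\Psi|^2=p$. We can write $\gamma=W^\dagger\hat\gamma$, with the isometry and the unit vector
\[
  W=\sum_j\sqrt{D_j}\ox\ket j^{\widehat K},\qquad
  \hat\gamma=\frac1{\sqrt p}\sum_k\ket{kkk}^{KK'\widehat K}\ox\sqrt{D_k}\,\psi_k .
\]
The marginal of $\hat\gamma$ on $KE^n\widetilde G$ is block diagonal in $K$, and so
\[
  \gamma_{KE^n\widetilde G}\le\hat\gamma_{KE^n\widetilde G}\le\one_K\ox\hat\gamma_{E^n\widetilde G}.
\]
Thus $\gamma$ is $0$-ideal for $B^nG$ against $E^n\widetilde G$. Eqs.~\eqref{eq:monogamy} and~\eqref{eq:p} give
\[
  2-\kappa\le1+\theta_n\bigl(\tfrac12\ln M-n\Qss\bigr),
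\]
and Eq.~\eqref{eq:invert} finishes the proof.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Corollary~\ref{cor:P}]
The upper bounds are Theorem~\ref{thm:P}. The rate $\Pss$ is achievable by (P), and the case $\kappa\ge1$ was settled in Section~\ref{sec:conv}. It remains to achieve any rate $0<r<2\Qss$ when $\kappa>\frac12$. The factor $2$ comes from dense coding, as in the quantum one-time pad of Brand\~ao and Oppenheim~\cite{BO}.

Choose a symmetric channel with isometry $C\to G_0G_0'$ and a pure input on $RAC$ such that $I_0:=S(BG_0)-S(EG_0')>r/2$. Purity and symmetry give
\[
  S(R|BG_0)=-I_0,\qquad S(R|EG_0)=S(R|EG_0')=I_0 .
\]
The sender applies this symmetric channel in her own laboratory and discards $G_0'$. She then applies to $R$ a uniformly random Weyl unitary, with label $U$. This defines an ensemble on $AG$, where $G:=RG_0$, with
\[
  I(U;BG)-I(U;EG)=\bigl[\ln|R|-S(R|BG_0)\bigr]-\bigl[\ln|R|-S(R|EG_0)\bigr]=2I_0>r .
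\]
By (P) there are $\lceil e^{nr}\rceil$ states $\rho_k$ on $A^nG^n$ such that $k$ is decodable from $B^nG^n$ with probability $1-o(1)$, while the states on $E^nG^n$ are $o(1)$-close to a fixed state $\sigma$.

Since $\kappa>\frac12$ and $\epsilon,\delta>0$, there is $t\in(0,1)$ with $1-2\epsilon^2<t<2\delta^2$. The sender prepares $\rho_k$, together with a register $G'$ in the state $\tau_k$ of Eq.~\eqref{eq:tau}. Her side channel is the random swap of $G^n$ and $G'$. The receiver gets each of the two with probability $\frac12$, so for large $n$,
\[
  p_k\ge\tfrac12(1+t)-o(1)>1-\epsilon^2 .
\]
The eavesdropper's state is $o(1)$-close to $\frac12\sigma\oplus\frac12(\sigma_{E^n}\ox\tau_k)$. This operator dominates $(1-\frac t2)\sigma'$ for a state $\sigma'$ that does not depend on $k$. Hence $F(\omega_k,\sigma')^2\ge1-\frac t2-o(1)>1-\delta^2$ for large $n$.
\end{IEEEproof}

\section{Strong converse for small side channels}
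\label{sec:small}
The obstruction~\eqref{eq:half} uses one side channel whose dimension is exponential in $n$. It disappears if the assistance consists of sufficiently small independent pieces.

\begin{proposition}\label{prop:small}
Suppose that the side channel of an entanglement-generating code is a product of $l\ge0$ symmetric channels with output dimensions $d_1,\dots,d_l\ge2$. If $\Delta=\ln M-n\Qss>0$, then
\[
  f\le\exp\Bigl(-\min\Bigl\{\frac{\Delta^2}\nu,\frac\Delta2\Bigr\}\Bigr),\qquad
  \nu:=\mu^2n+45^2\sum_j(\ln d_j)^2 .
\]
\end{proposition}
\begin{IEEEproof}
As $f$ is linear in the input, we may take the input pure. Treat the side channels as $l$ further channel uses in Eq.~\eqref{eq:cuts}, with $G$ and $G'$ trivial. For the $j$-th of them, Eq.~\eqref{eq:pi} permits $\Lambda=3\ln d_j$. We may take $\Gamma=0$, because exchanging its output and environment fixes every vector in the range of its projector.

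Let $T$ be the product of all $n+l$ projectors, and let $\gamma$ be the vector from the proof of Theorem~\ref{thm:Q}. The chain~\eqref{eq:chain}, with $\gamma'=\gamma$, gives $f\le\ip\gamma{T\gamma}\le e^{-2s\Delta+\nu s^2}$. Optimize over $s$ as before.
\end{IEEEproof}

\medskip
So $f\to0$ at all rates above $\Qss$ whenever $\sum_j(\ln d_j)^2=o(n^2)$. The erasure example shows that $O(n^2)$ would not suffice. For $l=0$ and degradable $\cN$, we recover the exponential strong converse of~\cite{Kondra}.

\begin{remark}
Proposition~\ref{prop:step} also implies the known strong converse~\cite{CT,BT} for the unassisted capacity $Q=\sup_n\frac1nQ^{(1)}(\cN^{\ox n})$ of an arbitrary channel. Take an unassisted code with pure input, and keep the cut $E^n|B^n$ fixed, so that $\Gamma=0$. The bound~\eqref{eq:pi} still holds, whence $\|\Pi^{\ox n}\gamma\|_{s,E^n|B^n}\le M^{-s}e^{n\mu^2s^2}$. For $w=\Pi^{\ox n}\gamma/\|\Pi^{\ox n}\gamma\|$, Jensen's inequality gives
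\[
  \|w\|_{s,E^n|B^n}\ge\ip{w(s)}w\ge e^{sJ(w)}\ge e^{-snQ}.
\]
Therefore $\sqrt f\le\|\Pi^{\ox n}\gamma\|\le e^{-s(\ln M-nQ)+n\mu^2s^2}$. At any rate above $Q$, this decays exponentially for small $s$.
\end{remark}

\section{Conclusion}
\label{sec:concl}
With free symmetric side channels, the optimal asymptotic fidelity of every channel is $1$ below $\Qss$ and exactly $1/\sqrt2$ above it. This answers the question of~\cite{MW}. For private communication we found the optimal rate at all positive values of error and privacy, except on the circle $\epsilon^2+\delta^2=\frac12$. Both results come from Proposition~\ref{prop:step}, which lets the additivity proof for $\Qss$ and $\Pss$ run at the level of norms, with a loss that does not depend on the side systems.

Several questions remain. We have not determined the private rate on that circle. We have no lower bound matching the $O(\sqrt n)$ term for general channels, since our achievability argument does not control the dimension needed to approach the supremum that defines $\Qss$. Finally, one may restrict the assistance to $k$-extendible side channels with $k\ge3$. Our bounds still apply, but the capacity may then be smaller than $\Qss$, and our argument compares only two decoders.

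\appendix[Proofs of lemmas and propositions]
We first record an elementary inequality. Let $\alpha\in Z_0X'Y'$ and $\beta\in Z_0XY$ for some space $Z_0$, and let $a:X\to X'$ and $b:Y\to Y'$. Suppose that $\alpha_{X'}\le\one$ and $\beta_Y\le\one$, or that $\alpha_{Y'}\le\one$ and $\beta_X\le\one$. Then
\begin{equation}\label{eq:CS}
  |\ip\alpha{(a\ox b)\beta}|\le\|a\|_2\|b\|_2 .
\end{equation}
In the first case the left-hand side is $|\ip{a^\dagger\alpha}{b\beta}|$, where $\|a^\dagger\alpha\|^2=\tr\alpha_{X'}aa^\dagger\le\|a\|_2^2$ and $\|b\beta\|^2=\tr\beta_Yb^\dagger b\le\|b\|_2^2$. The second case is symmetric.

We shall use three further facts repeatedly. If $\re z=\frac12$, then for any vector $y$ the marginal of $y_X^{-z}y$ on $X$ is a projector. On the same line, $\|\rho^z\|_2=1$ for any state $\rho$. Finally, a tilt is a finite sum of fixed vectors times exponentials $e^{\lambda z}$ with real $\lambda$. It is therefore bounded on vertical strips, and Hadamard's three-lines theorem applies.

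For $T=\one$ and equal cuts, the quantum case of the next lemma is closely related to the operator weak monotonicity of Lin, Kim and Hsieh~\cite{LKH}.

\begin{lemma}\label{lem:strip}
Let $u$ and $v$ be unit vectors, tilted along $X|Y$ and $X'|Y'$ respectively. Let $T$ act trivially on $Z$, with $\|T\|\le1$ and $\|T\|_\pi\le e^\Lambda$. Then
\[
  |\ip{v(\bar z)}{Tu(-z)}|\le e^{2\Lambda|\re z|}\qquad\text{for }|\re z|\le\tfrac12 .
\]
In particular, if the two cuts coincide, then $|\ip{v(\bar z)}{u(-z)}|\le1$ on this strip.
\end{lemma}
\begin{IEEEproof}
The function is entire and has modulus at most $1$ on the imaginary axis. By the three-lines theorem and linearity in $T$, it suffices to prove the bound $\|a\|\|b\|$ for $T=a\ox b$ on the lines $\re z=\pm\frac12$. Reversing both cuts interchanges these lines, so let $\re z=\frac12$.

In the quantum case the expression equals
\[
  \bigl\langle v_{X'}^{-\bar z}v,\ (a\,u_X^z\ox v_{Y'}^z\,b)\ u_Y^{-z}u\bigr\rangle .
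\]
By Eq.~\eqref{eq:CS}, its modulus is at most $\|au_X^z\|_2\|v_{Y'}^zb\|_2\le\|a\|\|b\|$.

In the private case it equals
\[
  \sum_k\bigl\langle v_{k,Y'}^{-\bar z}v_k,\ (a_k\ox b_k)\ u_{k,X}^{-z}u_k\bigr\rangle,\qquad
  a_k=v_{k,X'}^zv_{X'}^{-z}\,a\,u_X^z,\quad b_k=v_{Y'}^z\,b\,u_Y^{-z}u_{k,Y}^z .
\]
By Eq.~\eqref{eq:CS}, its modulus is at most $\sum_k\|a_k\|_2\|b_k\|_2$. From $\sum_kv_{k,X'}=v_{X'}$ we get $\sum_k\|a_k\|_2^2\le\|au_X^z\|_2^2\le\|a\|^2$. From $\sum_ku_{k,Y}=u_Y$ we get $\sum_k\|b_k\|_2^2\le\|b\|^2$ in the same way. Cauchy--Schwarz over $k$ concludes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:onto}
For $0<s<\frac12$, every $\psi\in\cH$ can be written as $\psi=\|\psi\|_{s,X|Y}\,u(-s)$ with a unit vector $u$.
\end{lemma}
\begin{IEEEproof}
The entire function $\ip{u(\bar z)}{u(-z)}$ equals $1$ on the imaginary axis, and hence everywhere. So $u(z)$ never vanishes. Together with Lemma~\ref{lem:strip}, this also gives $\|u(-s)\|_{s,X|Y}=1$. It therefore suffices to show that $u\mapsto u(-s)/\|u(-s)\|$ maps the unit sphere onto itself.

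We claim that $u(z)$ is jointly continuous in $u$ and $z$ for $|\re z|<\frac12$. First we bound it. Let $\re z=\frac12$. In the quantum case $\|u(z)\|^2\le\|u_X^{-z}u\|^2\le|X|$. In the private case $u_X^{-z}u_{k,X}^z$ is a contraction, since $u_{k,X}\le u_X$, and so $\|u(z)\|^2\le\sum_k\|u_{k,Y}^{-z}u_k\|^2\le|K||Y|$. The line $\re z=-\frac12$ is symmetric. By the three-lines theorem, $\|u(z)\|^2\le\dim\cH$ on the whole strip.

Next let $u^{(j)}\to u$, and let $t$ be real. If positive operators $\rho_j$ converge to $\rho$, then
\[
  \rho_j^{it}\rho=\rho_j^{1+it}+\rho_j^{it}(\rho-\rho_j)\longrightarrow\rho^{1+it}.
\]
So the contractions $\rho_j^{it}$ converge to $\rho^{it}$ on the support of $\rho$. In the formula for $u(it)$, every factor acts on a vector in its support. Thus $u^{(j)}(it)\to u(it)$. By the uniform bound and Vitali's theorem, $u^{(j)}(z)\to u(z)$ locally uniformly in the open strip. This proves the claim.

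The maps $u\mapsto u(-t)/\|u(-t)\|$, for $0\le t\le s$, therefore form a homotopy starting at the identity of the unit sphere. A self-map of a sphere that omits a point is null-homotopic, whereas the identity is not. So the map at $t=s$ is onto.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:ideal}]
We show that $|\ip\gamma{u(-s)}|\le e^{-sm}$ for every unit vector $u$ tilted along $X|Y$. This is the first claim, since reversing the cut changes the sign of $z$. The second claim then follows from Lemma~\ref{lem:onto}. On the imaginary axis $|\ip\gamma{u(-z)}|\le1$. By the three-lines theorem, it suffices to prove the bound $e^{-m/2}$ for $\re z=\frac12$.

In the quantum case put $\alpha=e^{m/2}\sigma^{-1/2}\gamma$, so that $\gamma=e^{-m/2}\sigma^{1/2}\alpha$ and $\alpha_{ZY}\le\one$. Complementary marginals of a vector have the same non-zero spectrum, so $\alpha_X\le\one$. Eq.~\eqref{eq:CS} gives
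\[
  |\ip\gamma{u(-z)}|=e^{-m/2}\bigl|\bigl\langle\alpha,\ (u_X^z\ox\sigma^{1/2})\,u_Y^{-z}u\bigr\rangle\bigr|\le e^{-m/2}.
\]

In the private case put $\alpha_k=e^{m/2}\sigma^{-1/2}\tilde\gamma_k$, so that $\alpha_{k,Y}\le\one$. Then
\[
  \ip\gamma{u(-z)}=e^{-m/2}\sum_k\bigl\langle\alpha_k,\ (a_k\ox b_k)\,u_{k,X}^{-z}u_k\bigr\rangle,\qquad
  a_k=\sqrt{D_k}\,u_X^z,\quad b_k=\sigma^{1/2}u_Y^{-z}u_{k,Y}^z .
\]
Here $\sum_k\|a_k\|_2^2=1$ and $\sum_k\|b_k\|_2^2\le\tr\sigma=1$. Eq.~\eqref{eq:CS} and Cauchy--Schwarz over $k$ give the bound.
\end{IEEEproof}

\medskip
In the last proof, the bounds on the vectors $\xi$ and $\eta$ are commutator estimates of the kind introduced by Rochberg and Weiss~\cite{RW}. The link between derivatives of interpolation scales and entropy functionals appears in the work of Kalton~\cite{Kalton}.

\medskip
\begin{IEEEproof}[Proof of Proposition~\ref{prop:step}]
Let $u$ and $v$ be unit vectors, tilted along $X|Y$ and $X'|Y'$, and put $h(z)=\ip{v(\bar z)}{Tu(-z)}$. By Lemma~\ref{lem:onto}, it suffices to show that
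\begin{equation}\label{eq:goal}
  |h(s)|\le\exp\bigl(s\Gamma+225\Lambda^2s^2\bigr).
\end{equation}
For $s\ge\frac1{12\Lambda}$, Lemma~\ref{lem:strip} already gives $|h(s)|\le e^{2\Lambda s}\le e^{24\Lambda^2s^2}$. So assume $s\le\frac1{12\Lambda}$.

\emph{Step 1: Taylor expansion.} Let $\Omega$ and $\Omega'$ be the derivative maps of the two cuts. Then
\[
  h'(0)=\ell(v,u):=\ip{\Omega'v}{Tu}-\ip v{T\Omega u}.
\]
By Lemma~\ref{lem:strip}, $|h|\le e$ on the disc $|z|\le\frac1{2\Lambda}$. By Cauchy's estimates, the $j$-th Taylor coefficient of $h$ has modulus at most $e(2\Lambda)^j$. Hence, for all unit vectors $u$ and $v$,
\begin{equation}\label{eq:taylor}
  |\ell(v,u)|\le6\Lambda,\qquad
  |h(s)-h(0)-s\,\ell(v,u)|\le\frac{e(2\Lambda s)^2}{1-2\Lambda s}\le14\Lambda^2s^2 .
\end{equation}
We also need the corresponding derivatives for the identity operator and a single cut,
\[
  d(v,u):=\ip{\Omega v}u-\ip v{\Omega u},\qquad d'(v,u):=\ip{\Omega'v}u-\ip v{\Omega'u}.
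\]
By Lemma~\ref{lem:strip}, each is the derivative at $0$ of a function that is bounded by $1$ on $|z|\le\frac12$ and equals $\ip vu$ at $0$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
  |d(v,u)|,\ |d'(v,u)|\le2\bigl(1-|\ip vu|^2\bigr).
\end{equation}

Multiplying $v$ by a phase, we may assume $h(0)=1-\tau$ with $0\le\tau\le1$. If $\tau\ge\frac12$, then Eq.~\eqref{eq:taylor} and $6\Lambda s\le\frac12$ give $|h(s)|\le1+14\Lambda^2s^2$, and we are done. So let $\tau<\frac12$, and define
\[
  r:=\|Tu\|,\qquad w:=Tu/r,\qquad q:=\ip vw .
\]
Then $Tw=w$, $\ip wu=r$ and $rq=1-\tau$. In particular $r,q\in[1-\tau,1]$.

\emph{Step 2: two bounded vectors.} Put
\[
  \xi:=r\,\Omega'w-T\Omega u,\qquad\eta:=T\Omega'w-\Omega w .
\]
Substituting the definitions, we find for every unit vector $y$ that
\begin{equation}\label{eq:comm}
  \ip y\xi=\ell(y,u)-r\,d'(y,w),\qquad\ip\eta y=\ell(w,y)-d(w,y).
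\end{equation}
By Eqs.~\eqref{eq:taylor} and~\eqref{eq:pick}, both $\|\xi\|$ and $\|\eta\|$ are at most $6\Lambda+2\le8\Lambda$.

\emph{Step 3: comparison with the entropy difference.} Let
\[
  g:=J'(w)-J(w)=\ell(w,w)=\ip\eta w .
\]
Then $g\le\Gamma$ by assumption, and $|g|\le6\Lambda$. Using Eq.~\eqref{eq:comm} and $d'(w,w)=0$,
\begin{align*}
  \ell(v,u)&=r\,d'(v,w)+\ip{v-w}\xi+\ell(w,u),\\
  \ell(w,u)&=d(w,u)+\ip\eta{u-rw}+rg .
\end{align*}
By Eq.~\eqref{eq:pick},
\[
  r|d'(v,w)|+|d(w,u)|\le4r(1-q)+4(1-r)=4\tau .
\]
Moreover, $\|v-w\|^2=2(1-q)\le2\tau$ and $\|u-rw\|^2=1-r^2\le2\tau$. Therefore
\[
  |\ell(v,u)-rg|\le4\tau+16\Lambda\sqrt{2\tau}.
\]

\emph{Step 4: conclusion.} We have $1-\tau+srg\ge0$, because $\tau<\frac12$ and $s|g|\le\frac12$. Also $rg\le\Gamma$ and $4s\le\frac13$. So Eq.~\eqref{eq:taylor} yields
\begin{align*}
  |h(s)|&\le1-\tau+srg+4s\tau+16\sqrt2\,\Lambda s\sqrt\tau+14\Lambda^2s^2\\
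  &\le1+s\Gamma+\Bigl(16\sqrt2\,\Lambda s\sqrt\tau-\tfrac23\tau\Bigr)+14\Lambda^2s^2 .
\end{align*}
The bracket is a quadratic in $\sqrt\tau$ with maximum $192\Lambda^2s^2$. Hence $|h(s)|\le1+s\Gamma+206\Lambda^2s^2$, which implies Eq.~\eqref{eq:goal}.
\end{IEEEproof}

\end{document}
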